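\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\mcD{\mathcal{D}}
\def\mcE{\mathcal{E}}
\def\mcF{\mathcal{F}}
\def\mcN{\mathcal{N}}
\def\mcU{\mathcal{U}}
\def\T{\mathbb{T}}
\numberwithin{equation}{section}

\begin{document}
\title[Diffusions on Misiurewicz-Sierpinski Julia sets]{A short proof of the existence and uniqueness of diffusions on Misiurewicz-Sierpinski Julia sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cao, Ha\ss ler, Qiu, Sandine and Strichartz proved that the Julia set of a Misiurewicz-Sierpinski map carries a unique self-similar resistance form with equal weights. We give an elementary proof that needs neither Sabot's criterion nor preserved relations. After planar duality, renormalization eliminates a single vertex from a network. Existence then follows from Brouwer's theorem, and uniqueness from a maximum principle for step functions on the circle.
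\end{abstract}
\maketitle

\section{Introduction}
Kigami's theory \cite{ki} reduces the construction of a self-similar diffusion on a post-critically finite (p.c.f.) fractal to a nonlinear eigenvalue problem for electrical networks on a finite set. The difficulty in this problem is that a solution obtained by compactness may be degenerate, and that a non-degenerate solution need not be unique. Lindstr{\o}m \cite{Li} obtained existence on nested fractals from Brouwer's theorem, using their reflection symmetries. Sabot \cite{Sa} proved uniqueness of the symmetric solution there. He also gave a general criterion, which asks for a pair of eigenvalue estimates for every \emph{preserved relation} on the boundary. See \cite{Me,Pe1,Pe2,CGQ} for other approaches and extensions.

This paper concerns the Julia sets of the rational maps
\[R(z)=z^n+\frac{\lambda}{z^m},\qquad n\geq2,\quad m\geq1,\quad \lambda\in\mathbb C\setminus\{0\}.\]
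Put $N=m+n$, and let $C$ consist of the $N$ critical points other than $0$ and $\infty$. One calls $R$ a \emph{Misiurewicz-Sierpinski map} (\emph{MS map}) if
\smallskip

(MS1). $C$ lies on the boundary $\beta$ of the immediate basin of $\infty$;

(MS2). the points of $C$ are strictly preperiodic.
\smallskip

\noindent The Julia set $K$ is then a generalized Sierpinski gasket \cite{DRS}. It is p.c.f.\ self-similar with respect to $N$ inverse branches $F_i$ of $R$ \cite{HQS,CHQSS}. We reprove the main theorem of Cao, Ha\ss ler, Qiu, Sandine and Strichartz.

\begin{thm}[\cite{CHQSS}]\label{main}
Let $K$ be the Julia set of an MS map. Up to a constant factor, there is exactly one self-similar resistance form $(\mcE,\mcF)$ on $K$ with equal weights,
\begin{equation}\label{balanced}
\mcE(f)=\eta\sum_{i=1}^N\mcE(f\circ F_i),\qquad f\in\mcF.
\end{equation}
It has $\eta>1$, and it is invariant under the rotation through $2\pi/N$.
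\end{thm}

The only earlier proof we know of is the one in \cite{CHQSS}. For existence, it classifies the symmetric preserved relations, treating $m\geq2$ and $m=1$ separately, and applies Sabot's criterion. For uniqueness, it estimates the renormalization of degenerate forms for every preserved relation and applies a modified version of that criterion. Our proof treats all $m,n$ together and rests on two observations.
\smallskip

1. The $1$-cells of $K$ surround a single hole. In the dual network, whose vertices are arcs of $\beta$, renormalization just eliminates the vertex sitting in this hole. For a symmetric eigenform, the conductances $w$ to that vertex satisfy $w\geq \mathrm{const}\cdot w\circ R$. Since $R$ expands $\beta$, they are all positive as soon as one of them is, and this gives non-degeneracy.

2. In the dual picture, passing to a cell stretches a piece of a step function and fills the rest of the circle with its $w$-average. This average lies strictly between the extreme values, and that is enough for uniqueness.
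\smallskip

Several ingredients are borrowed. Duality of circular planar networks is classical; see \cite{KW,Fo,GK} for its relation with effective resistances. Our two uses of Brouwer's theorem are of the usual kind \cite{Li,Me}. The comparison of two eigenforms through the subspaces where their ratio is extremal comes from Sabot \cite[Lemma 5.13]{Sa}. Peirone \cite{Pe1} studies such subspaces by zooming in at a point of nonzero flow, and Step 2 of Lemma \ref{meet} is a substitute for his Perron-Frobenius argument. Step 1 is related to the analysis of flows through critical points in \cite[Section 3.3]{CHQSS}. None of these results is quoted in the proof. Besides basic facts on resistance forms, we use only the topological description of $K$, Brouwer's theorem, and Kigami's passage from a finite network to $K$.

Section 2 recalls the structure of $K$. Section 3 computes the dual renormalization map, proves existence and then uniqueness, and ends with an example.

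\section{The Julia sets of Misiurewicz-Sierpinski maps}
Fix an MS map, and write $\tau(z)=e^{2\pi\sqrt{-1}/N}z$, so that $R\circ\tau=\tau^n\circ R$. Indices $i$ are taken modulo $N$. The following description, from \cite{DRS} and recalled in \cite[Section 2]{CHQSS}, is the setting in which Theorem \ref{main} is stated.
\smallskip

(K1). $\beta$ is a Jordan curve. The B\"ottcher coordinate identifies it with $\T=\mathbb R/\mathbb Z$, in such a way that $R(\theta)=n\theta$ and $\tau(\theta)=\theta+1/N$. The points of $C$ become $c_i=\theta_0+i/N$.

(K2). $K\setminus C$ has $N$ components, and $R$ maps the closure of each one homeomorphically onto $K$, with inverse $F_i$. The cell $F_iK$ contains the open arc $A_i=(c_{i-1},c_i)$ of $\beta$, and $F_iK\cap C=\{c_{i-1},c_i\}$.

(K3). For words $\omega=\omega_1\cdots\omega_k$ and $F_\omega=F_{\omega_1}\circ\cdots\circ F_{\omega_k}$, the diameter of $F_\omega K$ tends to $0$ as $k\to\infty$. Thus $K$ is a p.c.f.\ self-similar set with boundary $V_0=\bigcup_{k\geq1}R^k(C)$.
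\smallskip

As in \cite{CHQSS}, we enlarge the boundary to $V=\bigcup_j\tau^jV_0$. This is a finite subset of $\T$ with $\tau V=V$ and $R(V)\subset V$. Moreover $V\cap C=\emptyset$. Indeed, if $R^k(c)\in C$ for some $c\in C$ and $k\geq1$, then $R^k(C)\subset C$ by symmetry, and some critical point is periodic, contrary to (MS2).

The components of $\T\setminus V$ will be called \emph{gaps}. Put $v_i=R(c_i)\in V_0$. The map $R$ takes $A_i$ bijectively, preserving orientation, onto the arc
\[J_i=(v_{i-1},v_i),\]
which has length $n/N<1$. The inverse is $F_i|_{J_i}$. Since $R(V)\subset V$, the branch $F_i$ sends each gap contained in $J_i$ into a single gap. Since $\tau$ carries $F_iK$ to $F_{i+1}K$, we also have
\begin{equation}\label{rot}
\tau\circ F_i=F_{i+1}\circ\tau^n.
\end{equation}
Fix an integer $\ell\geq1$ such that every gap has length at least $n^{-\ell}$.

\begin{lemma}\label{expand}
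Let $x\in V$ and $z\in\T$. Suppose that for each $0\leq k<\ell$ the points $R^kx$ and $R^kz$ lie in a common arc $A_{i_k}$. Then $z=x$, or $z$ lies in a gap adjacent to $x$.
\end{lemma}
\begin{proof}
The distances $d_k$ from $R^kx$ to $R^kz$ in $\T$ are less than $1/N$ for $k<\ell$. We have $d_{k+1}=\min\{nd_k,1-nd_k\}$ and $1-nd_k>m/N\geq1/N$. So $d_{k+1}=nd_k$ whenever $k+1<\ell$, and $d_0<n^{1-\ell}/N<n^{-\ell}$.
\end{proof}

\section{Existence and uniqueness of the balanced form}
We use resistance forms in the sense of \cite[Chapter 2]{ki}. For a finite set $X$, let $l(X)$ be the space of real functions on $X$. A quadratic form on $l(X)$ is \emph{definite} if it is nonnegative and vanishes exactly on the constants. It is a \emph{network form} if it equals $\sum_{\{x,y\}}q_{xy}(f(x)-f(y))^2$ with all conductances $q_{xy}\geq0$. The resistance forms on $X$ are the definite network forms. The \emph{trace} $\mcE|_X(f)$ of a form $\mcE$ is the least energy of an extension of $f\in l(X)$. Traces of resistance forms are resistance forms.

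\begin{definition}
A resistance form $(\mcE,\mcF)$ on $K$ is \emph{balanced} if it is self-similar with equal weights. That is,
\[\mcF=\{f\in C(K):f\circ F_i\in\mcF\text{ for all }i\},\]
and \eqref{balanced} holds for some $\eta>0$.
\end{definition}

The condition on the domain is the standard one for self-similar forms. It is implicit in \cite[Section 3.1]{CHQSS}, where functions are pasted across cells and the form is recovered from its trace on $V_0$.

For a definite form $\mcD$ on a finite set $X$ with $V_0\subset X\subset K$, put
\[\mcD^{(1)}(g)=\sum_i\mcD(g\circ F_i),\qquad g\in l(R^{-1}X).\]
For $X=V$, the renormalization map is $T\mcD=\mcD^{(1)}|_V$. It preserves definite forms and resistance forms. It is monotone and homogeneous of degree one, and hence continuous on definite forms. The substance of Theorem \ref{main} is the following statement.

\begin{theorem}\label{finite}
There are a $\tau$-invariant resistance form $\mcD$ on $V$ and a number $\eta>1$ with $T\mcD=\eta^{-1}\mcD$. Every definite form $\mcD'$ on $V$ such that $T\mcD'$ is a multiple of $\mcD'$ is itself a multiple of $\mcD$.
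\end{theorem}

\subsection{The dual renormalization map}
Let $\mcU$ be the space of functions on the set of gaps, viewed as step functions on $\T\setminus V$. The jump of $u\in\mcU$ at $x\in V$ is $\partial u(x)=u(x+)-u(x-)$. The map $\partial$ identifies $\mcU$ modulo constants with the functions on $V$ of sum zero. With $\langle\cdot,\cdot\rangle$ the standard inner product on $l(V)$, the formula
\[\mcD^*(u)=\max_{f\in l(V)}\big\{2\langle\partial u,f\rangle-\mcD(f)\big\}\]
therefore gives a bijection from definite forms on $l(V)$ to definite forms on $\mcU$; it is matrix inversion modulo constants. It commutes with $\tau$, and $(c\mcD)^*=c^{-1}\mcD^*$.

Define $P_i:\mcU\to\mcU$ by $P_iu=u\circ F_i$ on $J_i$ and $P_iu=0$ elsewhere. For a nonnegative quadratic form $Q$ on $\mcU$ that vanishes on constants, put
\begin{equation}\label{S}
SQ(u)=\min_{t\in\mathbb R}\sum_iQ\big(P_i(u-t)\big).
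\end{equation}
One may think of $t$ as the value of $u$ in the central hole. The map $S$ is monotone, homogeneous of degree one, and concave in $Q$.

\begin{lemma}\label{dual}
$(T\mcD)^*=S(\mcD^*)$ for every definite form $\mcD$ on $V$.
\end{lemma}
\begin{proof}
Let $u\in\mcU$, $g\in l(R^{-1}V)$ and $f_i=g\circ F_i$. Listing the jumps of $P_iu$, we find
\[\langle\partial P_iu,f_i\rangle=\sum_{x\in V\cap A_i}\partial u(x)g(x)+u(c_{i-1})g(c_{i-1})-u(c_i)g(c_i).\]
The sum over $i$ is $\langle\partial u,g|_V\rangle$. Hence
\[(T\mcD)^*(u)=\max_g\sum_i\big\{2\langle\partial P_iu,f_i\rangle-\mcD(f_i)\big\}.\]
Each term depends on $f_i$ only modulo constants. The cells form a ring, so an arbitrary family $f_1,\dots,f_N\in l(V)$ comes from some $g$, after adding constants, exactly when
\[0=\sum_i\big(f_i(v_{i-1})-f_i(v_i)\big)=\sum_i\langle\partial P_i1,f_i\rangle.\]
We are thus maximizing a strictly concave quadratic function under one linear constraint. With a Lagrange multiplier $2t$, the maximum equals
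\[\min_t\sum_i\max_{f_i}\big\{2\langle\partial P_i(u-t),f_i\rangle-\mcD(f_i)\big\}=S(\mcD^*)(u).\qedhere\]
\end{proof}

Let $\mcN$ be the cone of $\tau$-invariant network forms
\[Q(u)=\sum_{\{a,b\}}q_{ab}\big(u(a)-u(b)\big)^2\]
on the set of gaps. They need not be definite. For $Q\in\mcN$, expand $Q(P_i(u-t))$ edge by edge. An edge $\{b,b'\}$ contributes $q_{bb'}(u(F_ib)-u(F_ib'))^2$ if both gaps lie in $J_i$. It contributes $q_{bb'}(u(F_ib)-t)^2$ if only $b$ does, and nothing if neither does. Therefore
\begin{equation}\label{star}
\sum_iQ\big(P_i(u-t)\big)=Q^\circ(u)+\sum_aw(a)\big(u(a)-t\big)^2,
\end{equation}
where $Q^\circ$ is a network form depending linearly on $Q$, and
\begin{equation}\label{w}
w(a)=\sum_i\ \sum_{b\subset J_i,\ F_ib\subset a}\ \sum_{b'\not\subset J_i}q_{bb'}.
\end{equation}
By \eqref{rot}, $P_i(u\circ\tau)=(P_{i+1}u)\circ\tau^n$. So \eqref{star} is unchanged when $u$ is replaced by $u\circ\tau$, and consequently $w$ and $SQ$ are $\tau$-invariant.

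Put $W=\sum_aw(a)$. If $W>0$, the unique minimizer $t$ in \eqref{star} is the average
\[\overline u=\frac1W\sum_aw(a)u(a),\]
and we obtain the star-mesh formula
\begin{equation}\label{mesh}
SQ(u)=Q^\circ(u)+\sum_{\{a,b\}}\frac{w(a)w(b)}{W}\big(u(a)-u(b)\big)^2.
\end{equation}
If $W=0$, then $SQ=Q^\circ$. Since $w(a)w(b)/W\leq W$, we conclude that $S$ maps $\mcN$ continuously into itself.

\subsection{Proof of existence}
\begin{proposition}\label{exist}
There are a definite form $Q\in\mcN$ and $\eta>0$ such that $SQ=\eta Q$ and $w(a)>0$ for every gap $a$.
\end{proposition}
\begin{proof}
Let $|Q|=\sum q_{ab}$, and let $Q_1\in\mcN$ have all conductances equal, with $|Q_1|=1$. By Lemma \ref{dual}, $SQ_1$ is definite, so $SQ_1\geq\varepsilon Q_1$ for some $\varepsilon>0$. The set
\[\{Q\in\mcN:|Q|=1,\ SQ\geq\varepsilon Q\}\]
is nonempty and compact, and it is convex because $S$ is concave. As $S$ is monotone and homogeneous, $Q\mapsto SQ/|SQ|$ maps this set into itself. Brouwer's theorem gives a nonzero $Q\in\mcN$ with $SQ=\eta Q$ and $\eta>0$.
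\smallskip

\noindent\textbf{Step 1.} \emph{$W>0$.}

Suppose that $W=0$. By \eqref{star}, $Q(1_{J_i})=0$ for all $i$, and $\eta Q(u)=\sum_iQ(P_iu)$. For $x,y\in V$, write $x\sim y$ if $x=y$ or $Q(1_{(x,y)})=0$. The zeros of $Q$ form a linear space containing the constants, so this is an equivalence relation, and it is $\tau$-invariant. All the $v_i$ lie in one class $X$, and $\tau^nX=X$ since $\tau^nv_i=v_{i+1}$.

Let $x\in V\cap A_i$ and $y\in V\cap A_j$ with $i\neq j$, and let $u=1_{(x,y)}$. Then $P_iu=1_{(Rx,v_i)}$ and $P_ju=1_{(v_{j-1},Ry)}$, while every other $P_ku$ is $0$ or $1_{J_k}$. Hence
\[x\sim y\iff Rx\in X\text{ and }Ry\in X.\]
The points $v_0,v_1$ are at distance at least $1/N$, so they lie in different arcs $A_i$. It follows that $Rv_0,Rv_1\in X$. Pairing any $x\in V$ with one of $v_0,v_1$ that lies in a different arc, we get
\[x\in X\iff Rx\in X.\]
The forward implication gives $V_0\subset X$, and so $R(V)\subset\bigcup_j\tau^{nj}V_0\subset X$. The backward implication now gives $X=V$. Indicators of arcs span $\mcU$, so $Q=0$, a contradiction.
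\smallskip

\noindent\textbf{Step 2.} \emph{$w>0$ on every gap.}

The complement of $J_i$ is an arc of length $m/N$ with endpoints in $V$. By $\tau$-invariance, its gaps have total weight $mW/N$. By \eqref{mesh}, $\eta q_{bb'}\geq w(b)w(b')/W$. So if $b\subset J_i$ and $F_ib\subset a$, then \eqref{w} gives
\[w(a)\geq\sum_{b'\not\subset J_i}q_{bb'}\geq\frac{m}{\eta N}\,w(b).\]
In other words, $w(\theta)\geq\frac m{\eta N}w(R\theta)$ for all but finitely many $\theta\in\T$. Each gap is mapped onto $\T$ by some $R^k$, and $w$ is positive on some gap by Step 1. Iterating the inequality $k$ times shows that $w$ is positive on every gap.

Finally, \eqref{mesh} shows that all $q_{ab}$ are positive, so $Q$ is definite.
\end{proof}

From now on, $Q$, $\eta$ and the average $\overline u$ are those of Proposition \ref{exist}. We note that
\begin{equation}\label{max}
\min u<\overline u<\max u\qquad\text{for every non-constant }u\in\mcU.
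\end{equation}
Define linear maps $B_iu=P_i(u-\overline u)+\overline u$. Thus $B_iu$ equals $u\circ F_i$ on $J_i$ and $\overline u$ elsewhere, and
\begin{equation}\label{energy}
\eta Q(u)=\sum_iQ(B_iu).
\end{equation}
Given $x\in V$, let $x_k=R^kx$, and define $i_k$ by $x_k\in A_{i_k}$. To \emph{zoom in} on $u\in\mcU$ at $x$ is to form the sequence
\[u_0=u,\qquad u_{k+1}=B_{i_k}u_k.\]

\begin{lemma}\label{zoom}
(a). $u_k(x_k\pm)=u(x\pm)$ for all $k$.

(b). Every value of $u_\ell$ is one of $u(x-),\,u(x+),\,\overline{u_0},\dots,\overline{u_{\ell-1}}$.
\end{lemma}
\begin{proof}
Part (a) holds because $(B_iu)\circ R=u$ on $A_i$. For (b), unwind the definition of $u_\ell$. Each of its values is either one of the averages, or equals $u(z)$ for some $z\notin V$ with $R^kz\in A_{i_k}$ for all $k<\ell$. Now apply Lemma \ref{expand}.
\end{proof}

\begin{proposition}\label{regular}
We have $\eta>1$, and there is a resistance form $\mcD$ on $V$ with $T\mcD=\eta^{-1}\mcD$.
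\end{proposition}
\begin{proof}
Among the pairs $(x,u)$ with $\partial u(x)=1$, choose one that minimizes $Q(u)$. The function $u$ also jumps at some $y\neq x$. Iterating \eqref{energy} writes $\eta^\ell Q(u)$ as a sum over words of length $\ell$. Zooming in at $x$ and at $y$ selects two words, which are different by Lemma \ref{expand}. By Lemma \ref{zoom}(a), the first contributes at least $Q(u)$ and the second contributes a positive amount. So $\eta>1$.

Let $\widehat\mcD$ be the definite form with $\widehat\mcD^*=Q$. By Lemma \ref{dual}, $\eta T\widehat\mcD=\widehat\mcD$. For large $c$, the resistance forms $\mcD$ with $c^{-1}\widehat\mcD\leq\mcD\leq c\widehat\mcD$ make up a nonempty compact convex set. By monotonicity $\eta T$ maps it into itself, and Brouwer's theorem gives a fixed point.
\end{proof}

\subsection{Proof of uniqueness}
Call a linear subspace $M\subset\mcU$ \emph{invariant} if it properly contains the constants and $B_iM\subset M$ for all $i$.

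\begin{lemma}\label{meet}
Any two invariant subspaces $M,M'$ share a non-constant function.
\end{lemma}
\begin{proof}
\textbf{Step 1.} \emph{Every invariant subspace contains a function that jumps at $v_0$.}

Suppose that $M$ does not. The one-sided limits of $B_0u$ at $v_0$ are $u(c_0)$ and $\overline u$, so $\overline u=u(c_0)$ for all $u\in M$. Hence, for $u\in M$, every value of $B_iu$ is already a value of $u$.

Take a non-constant $u\in M$ with the fewest distinct values. Since $\overline u$ is one of them, there is $x\in V$ with $u(x-)=\overline u\neq u(x+)$. Zoom in at $x$. The functions $u_k$ lie in $M$, take only values of $u$, and are non-constant by Lemma \ref{zoom}(a). By \eqref{max}, $u(x-)$ and all the $\overline{u_k}$ lie strictly between $\min u$ and $\max u$. By Lemma \ref{zoom}(b), $u_\ell$ therefore omits $\min u$ or $\max u$. So it takes fewer values than $u$, a contradiction.
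\smallskip

\noindent\textbf{Step 2.} \emph{$M\cap M'$ contains a non-constant function.}

By Step 1, there are triples $(x,u,u')\in V\times M\times M'$ with
\[u(x-)=u'(x-)=0,\qquad u(x+)=u'(x+)=1.\]
The differences $g=u-u'$ range over finitely many affine subspaces of $\mcU$, so we can choose a triple that minimizes $\|g\|_\infty$.

Suppose that $g\neq0$, and zoom in at $x$. Each $g_k=u_k-u_k'$ vanishes on the gaps adjacent to $x_k$, and $\|g_k\|_\infty\leq\|g\|_\infty$. As all weights are positive, $|\overline{g_k}|<\|g\|_\infty$. Lemma \ref{zoom}(b) gives $\|g_\ell\|_\infty<\|g\|_\infty$. But $(x_\ell,u_\ell,u'_\ell)$ is again an admissible triple, a contradiction. Hence $u=u'$.
\end{proof}

\begin{proposition}\label{unique}
If $Q'$ is a definite form on $\mcU$ and $SQ'=\eta'Q'$, then $Q'$ is a multiple of $Q$.
\end{proposition}
\begin{proof}
Let $\alpha$ and $\gamma$ be the minimum and the maximum of $Q'/Q$ over non-constant functions. Applying $S$ to $\alpha Q\leq Q'\leq\gamma Q$ gives $\alpha\eta Q\leq\eta'Q'\leq\gamma\eta Q$. Evaluating at a minimizer and at a maximizer shows that $\eta'=\eta$.

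Let $M$ and $M'$ be the kernels of the nonnegative forms $Q'-\alpha Q$ and $\gamma Q-Q'$. For $u\in M'$, \eqref{S} and \eqref{energy} give
\[\eta Q'(u)\leq\sum_iQ'(B_iu)\leq\gamma\sum_iQ(B_iu)=\gamma\eta Q(u)=\eta Q'(u),\]
so $B_iu\in M'$ for all $i$. For $u\in M$, let $t$ attain the minimum defining $SQ'(u)$. Then
\[\eta Q'(u)=\sum_iQ'\big(P_i(u-t)\big)\geq\alpha\sum_iQ\big(P_i(u-t)\big)\geq\alpha\eta Q(u)=\eta Q'(u).\]
Equality in the second inequality forces $t=\overline u$, and equality in the first then gives $B_iu\in M$. Thus $M$ and $M'$ are invariant, and Lemma \ref{meet} yields $\alpha=\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Take $\mcD$ from Proposition \ref{regular}. By Lemma \ref{dual} and Proposition \ref{unique}, both $\mcD^*$ and $(\mcD')^*$ are multiples of $Q$. So $\mcD$ is $\tau$-invariant and $\mcD'$ is a multiple of $\mcD$.
\end{proof}

The passage to $K$ is routine. Put $V_k=R^{-k}V_0$. We use Kigami's theorem on regular harmonic structures \cite[Sections 3.1--3.3, Theorem 3.3.4]{ki}, in the following form. Let $\mcD_0$ be a resistance form on $V_0$ with $\mcD_0^{(1)}|_{V_0}=\eta^{-1}\mcD_0$ and $\eta>1$. Then
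\[\mcE_k(f)=\eta^k\sum_{|\omega|=k}\mcD_0(f\circ F_\omega)\]
is nondecreasing in $k$, and $\mcE=\lim_k\mcE_k$, with domain $\{f\in C(K):\lim_k\mcE_k(f)<\infty\}$, is a resistance form on $K$.

\begin{proof}[Proof of Theorem \ref{main}]
Take $\mcD$ from Theorem \ref{finite}, and let $\mcD_0=\mcD|_{V_0}$. A point of $F_i(V\setminus V_0)$ lies in only one cell, so minimizing cell by cell gives $\mcD^{(1)}|_{V_1}=\mcD_0^{(1)}$. Taking the trace on $V_0$, we get $\mcD_0^{(1)}|_{V_0}=\eta^{-1}\mcD_0$. Kigami's theorem provides a resistance form, which is balanced by construction.

Conversely, let $(\mcE,\mcF)$ be any balanced form, with constant $\eta'$, and let $X_k=R^{-k}V$. Pasting together minimizing extensions in the $N$ cells gives
\begin{equation}\label{trace}
\mcE|_{X_{k+1}}=\eta'\,(\mcE|_{X_k})^{(1)}.
\end{equation}
In particular $\eta'T(\mcE|_V)=\mcE|_V$. By Theorem \ref{finite}, $\eta'=\eta$, and $\mcE|_V=\mcD$ after rescaling. Then \eqref{trace} determines all the traces $\mcE|_{X_k}$. They are $\tau$-invariant, by \eqref{rot} and induction.

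It remains to see that these traces determine $(\mcE,\mcF)$. For $f\in C(K)$, let $h_k\in\mcF$ be the minimizing extension of $f|_{X_k}$. If $f\in\mcF$, then $\mcE(h_k)\leq\mcE(f)$ for all $k$. Conversely, suppose that $\mcE(h_k)$ is bounded. Since $\mcE(h_j-h_k)=\mcE(h_j)-\mcE(h_k)$ for $j\geq k$, and the $h_k$ agree on $V$, they converge in energy and pointwise to some $h\in\mcF$. The continuous functions $h$ and $f$ agree on $\bigcup_kX_k$, which is dense by (K3), so $h=f$. Therefore
\[\mcF=\Big\{f\in C(K):\sup_k\mcE|_{X_k}(f)<\infty\Big\},\qquad\mcE(f)=\lim_k\mcE|_{X_k}(f).\]
This proves both uniqueness and rotational invariance.
\end{proof}

\subsection{An example}
Formula \eqref{mesh} is also convenient for computation.

\begin{example}
Suppose that $\theta_0=\frac{p}{nN}$ with $1\leq p\leq n-1$. Then $V=\frac1N\mathbb Z/\mathbb Z$, and there are $N$ gaps. Of the $n$ gaps in $J_i$, the branch $F_i$ sends the first $n-p$ into one gap and the other $p$ into the next. Let $Q_{\rm c}$ and $Q_{\rm a}$ have unit conductances between consecutive gaps and between all pairs of gaps, respectively. For $Q=rQ_{\rm c}+sQ_{\rm a}$ we find $w\equiv2r+mns$, and
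\[SQ=\big(r+p(n-p)s\big)Q_{\rm c}+\frac{2r+mns}{N}\,Q_{\rm a}.\]
So $\eta$ is the larger eigenvalue of a positive $2\times2$ matrix:
\[\eta=\frac12+\frac{mn}{2N}+\frac12\sqrt{\Big(\frac{mn}{N}-1\Big)^2+\frac{8p(n-p)}{N}}.\]
This agrees with the value found in \cite[Section 3.4]{CHQSS}. For $m=1$, $n=2$ and $p=1$, it is the constant $5/3$ of the Sierpinski gasket.
\end{example}

\end{document}
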